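# Canonical Equation of State of a Weakly Interacting 3D Bose Gas beyond Popov Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the canonical equation of state of the uniform Bose-condensed gas through third order in $a/\lambda_T$, the ratio of the scattering length to the thermal wavelength, at fixed $T/T_c<1$. Popov theory is exact only through order $a^{3/2}$. We add the terms of order $a^2\ln a$, $a^2$, $a^{5/2}$ and $a^3\ln a$, and all terms of order $a^3$ that are nonlinear in the density. This fixes the isothermal compressibility three orders beyond Popov theory, with no free parameter. It fixes the pressure and the chemical potential through order $a^3$, each up to one constant per isotherm. For existing experiments, Popov theory overestimates the correction to the mean-field inverse compressibility by about a third at twice the critical density.

---

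*Introduction.* Mordini *et al.* [1] measured the canonical equation of state (EoS) of a dilute Bose gas and compared it with Hartree–Fock theory, which is exact to first order in the scattering length $a$. They found deviations in the compressibility near the transition, and proposed the beyond-mean-field part of the chemical potential as a target for more precise measurements.

The first correction to the free energy in the condensed phase is of order $a^{3/2}$. It goes back to Lee and Yang [2] and is contained in Popov theory [3–5], whose higher-order terms are incomplete. Path-integral Monte Carlo calculations at $na^3=10^{-6}$ show that Popov theory fails above about $0.8\,T_c$ and that the divergence it predicts for the compressibility is strongly suppressed [6]. Rigorous work has established the first-order term [7] and is refining the upper bound [8].

More is known outside the condensed phase. The second-order pressure of the normal gas dates from 1957 [9]. Near the transition the gas reduces to a classical field [10], whose EoS has been simulated [11]. The critical density and chemical potential are known to second order, including terms $a^2\ln a$ [12–14]. Logarithms also appear in an early second-order calculation at fixed condensate density, made without Bogoliubov resummation [15]. We know of no complete result below $T_c$ at order $a^2$ or beyond.

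In this Letter, we carry the EoS of the condensed phase to order $a^3$. We separate the thermal wavelength from the healing length, following the strategy of Braaten and Nieto for hot scalar fields [16]. We extend the matching of Refs. [13,14] to the two-loop quartic coupling and to the constant term of the pressure. We then combine it with the three-loop classical free energy of Strösser, Larin and Dohm [17]. The result is an asymptotic expansion derived in renormalized perturbation theory. It is not a mathematically rigorous bound, and it does not cover the critical window.

*Theoretical procedure.* We consider spinless bosons of mass $m$ with a repulsive interaction whose range is of order $a$. We write $g=4\pi\hbar^2a/m$, $\lambda_T=(2\pi\hbar^2/mk_BT)^{1/2}$ and $\zeta_s=\zeta(s)$, and define

$$
\epsilon=\frac{a}{\lambda_T},\qquad x=n\lambda_T^3,\qquad y=x-\zeta_{3/2},\qquad w=\sqrt{\frac{\pi\epsilon}{y}} .
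$$

As in Ref. [1], $v=1/n$, and $v_c$, $p_c$, $T_c$ are the critical values of the ideal gas. Thus $x=\zeta_{3/2}v_c/v=\zeta_{3/2}(T_c/T)^{3/2}$. We expand in $\epsilon$ at fixed $y>0$. In practice this requires $w\ll1$ and $\epsilon y\ll 1$.

Fluctuations with wavelength of order $\lambda_T$ ("hard") give a power series in $\epsilon$. Fluctuations at the healing length ("soft") are classical and give a series in $w$, with logarithms. The Supplemental Materials (SM) contain the full calculation.

*Canonical EoS $p(v)$ and compressibility.* Let $\varphi$ be the free energy density in units of $k_BT/\lambda_T^3$. Our main result is

$$
\begin{aligned}
\varphi={}&\varphi_P+\epsilon^2\big[16\pi y\,(\ln\epsilon y+k_0)-8W\big]
+\epsilon^{5/2}\big[80\sqrt\pi\,\zeta_{1/2}\,y^{3/2}+8\pi^{3/2}c\,y^{1/2}\big]\\
&+\epsilon^3\Big[b\,y^2-\Big(352\pi\zeta_{1/2}\,y+\frac{80\pi^4}{3}\Big)\ln\epsilon y+A_1y+A_0\Big]+O(\epsilon^{7/2}).
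\end{aligned}\tag{1}
$$

Remainders are understood up to logarithms. Here $\varphi_P$ is the known Popov free energy, in the non-self-consistent form of Refs. [5,6]:

$$
\varphi_P=-\zeta_{5/2}+\epsilon(2x^2-y^2)-\frac{16\sqrt\pi}{3}(\epsilon y)^{3/2}-6\zeta_{1/2}(\epsilon y)^2-\frac{20}{3}\zeta_{-1/2}(\epsilon y)^3+O(\epsilon^4).\tag{2}
$$

The constants are given by explicit sums and integrals in the SM:

$$
k_0=2.9770,\qquad W=14.363,\qquad c=32.022,\qquad b=118.80 .\tag{3}
$$

We do not compute the two numbers $A_0$ and $A_1$. They are the only coefficients in Eq. (1) that depend on the effective range.

The pressure follows from $p\lambda_T^3/k_BT=x\varphi'-\varphi$, where the prime denotes $\partial/\partial x$. With $p_P$ the Popov pressure,

$$
\begin{aligned}
\zeta_{5/2}\frac{p-p_P}{p_c}={}&\epsilon^2\big\{16\pi[\zeta_{3/2}(\ln\epsilon y+k_0)+x]+8W\big\}\\
&+\epsilon^{5/2}\big\{40\sqrt\pi\,\zeta_{1/2}\,y^{1/2}(3x-2y)+4\pi^{3/2}c\,y^{-1/2}(x-2y)\big\}\\
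&+\epsilon^3\Big\{b\,y(2x-y)-352\pi\zeta_{1/2}(\zeta_{3/2}\ln\epsilon y+x)+\frac{80\pi^4}{3}\Big(\ln\epsilon y-\frac xy\Big)+A_p\Big\}+O(\epsilon^{7/2}).
\end{aligned}\tag{4}
$$

The constant $A_p=\zeta_{3/2}A_1-A_0$ cancels in any pressure difference along an isotherm.

The isothermal compressibility $\kappa$ involves neither $A_0$ nor $A_1$. With $\kappa_0=1/gn^2$ we have $\kappa_0/\kappa=\varphi''/2\epsilon$, so that

$$
\begin{aligned}
\frac{\kappa_0}{\kappa}={}&1-2w+8w^2-c\,w^3+\frac{40\pi^2}{3}w^4\\
&-\zeta_{1/2}\,\epsilon\,(6-30w+176w^2)+\epsilon^2(b-20\zeta_{-1/2}\,y)+O(\epsilon^{5/2}).
\end{aligned}\tag{5}
$$

All logarithms have dropped out, and the interaction enters only through $a$. Popov theory contains only the terms $1-2w-6\zeta_{1/2}\epsilon-20\zeta_{-1/2}\epsilon^2y$.

**Table I.** Values of $\kappa_0/\kappa$ from Eq. (5) at $\epsilon=4\times10^{-3}$, the value in Ref. [1]. The last three columns successively add the new terms of each order to the Popov result. First-order mean-field theory gives 1.

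| $v/v_c$ | $T/T_c$ | Popov | $+O(\epsilon)$ | $+O(\epsilon^{3/2})$ | $+O(\epsilon^2)$ |
|---|---|---|---|---|---|
| 0.10 | 0.22 | 0.990 | 0.995 | 0.990 | 0.993 |
| 0.25 | 0.40 | 0.955 | 0.968 | 0.959 | 0.963 |
| 0.50 | 0.63 | 0.897 | 0.935 | 0.912 | 0.922 |
| 0.75 | 0.83 | 0.795 | 0.910 | 0.834 | 0.878 |

The corrections in Table I alternate in sign. At $v/v_c=0.5$ the shift from mean field is $-0.078$, with a last term of $0.010$, against $-0.103$ in Popov theory. At $v/v_c=0.75$ the last term is $0.044$ and the series is only semiquantitative.

The net correction lowers $\kappa$ relative to Popov theory, the trend found in Ref. [6]. We also note that the first line of Eq. (5), $1-2w+8w^2-32.02w^3+131.6w^4$, is close to

$$
\frac{1+2w}{1+4w}=1-2w+8w^2-32w^3+128w^4-\dots
$$

This function has no zero at positive $w$, so it gives no divergence of $\kappa$. Its use beyond fourth order would be an extrapolation.

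*Chemical potential $\mu(T)$.* From $\mu/gn=\varphi'/2\epsilon x$ we obtain

$$
\frac{\mu}{gn}=1+\Big(\frac{T}{T_c}\Big)^{3/2}\Big(1+\frac{\Delta}{\zeta_{3/2}}\Big),\tag{6}
$$

$$
\begin{aligned}
\Delta={}&-4\sqrt{\pi\epsilon y}+\epsilon\big[8\pi(\ln\epsilon y+k_0+1)-6\zeta_{1/2}y\big]
+\epsilon^{3/2}\big[60\sqrt\pi\,\zeta_{1/2}y^{1/2}+2\pi^{3/2}c\,y^{-1/2}\big]\\
&+\epsilon^2\Big[-10\zeta_{-1/2}y^2+by-176\pi\zeta_{1/2}(\ln\epsilon y+1)-\frac{40\pi^4}{3y}+\frac{A_1}{2}\Big]+O(\epsilon^{5/2}).
\end{aligned}
$$

Equation (6) gives the departure from the lowest-order law $1+(T/T_c)^{3/2}$ on the rising branch of $\mu(T)$. The maximum of $\mu$ lies in the critical window, outside the range of the expansion.

The constant $A_1$ shifts $\mu$ by the same amount at all densities. In a trap it is therefore absorbed into the central chemical potential, and it does not affect the density profile predicted in the local density approximation.

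*Grand canonical EoS $p(\mu)$.* In units $\hbar=k_BT=\lambda_T=1$, where $g=2\epsilon$, let $\mu'=\mu-2g\zeta_{3/2}>0$ and $\ell=\ln(\mu'/2)+k_0$. Then

$$
\begin{aligned}
p={}&\zeta_{5/2}+g\zeta_{3/2}^2+\zeta_{3/2}\mu'+2g^2W+\frac{\mu'^2}{2g}(1+3\zeta_{1/2}g)+\frac43\sqrt{2\pi}\,\mu'^{3/2}(1-3\zeta_{1/2}g)\\
&-4\pi g\mu'(\ell-1)-\pi\sqrt{2\pi}\,g^2\mu'^{1/2}(8\ell+c+4)+O(\epsilon^3).
\end{aligned}\tag{7}
$$

The logarithm at order $\epsilon^{5/2}$ cancels on passing to fixed density, so the canonical form is the simpler one.

In conclusion, Eq. (1) extends the free energy of the condensed gas from order $a^{3/2}$ to order $a^3$, apart from a term linear in the density. The compressibility and the shape of each isotherm are complete at this order and depend only on the scattering length. They provide a parameter-free benchmark for measurements and simulations that resolve corrections to Popov theory.

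---

# Supplemental Materials

We set $\hbar=k_BT=\lambda_T=1$. Then $g=2\epsilon$, the kinetic energy is $e=q^2/4\pi$, and $\int_q\equiv\int d^3q/(2\pi)^3=(2/\sqrt\pi)\int e^{1/2}de$. We use dimensional regularization, in which $g$ needs no renormalization. The grand potential density is $\Omega=-p$.

## I. Separation of scales

The Euclidean Lagrangian is $\psi^*(\partial_\tau-\nabla^2/4\pi-\mu)\psi+\frac g2|\psi|^4$. We remove the leading tadpoles by writing

$$
\tfrac g2|\psi|^4-\mu|\psi|^2=\tfrac g2:\!|\psi|^4\!:-\mu'|\psi|^2-g\zeta_{3/2}^2,
$$

where $:\!|\psi|^4\!:\,=|\psi|^4-4\zeta_{3/2}|\psi|^2+2\zeta_{3/2}^2$ and $\mu'=\mu-2g\zeta_{3/2}$.

At fixed $y>0$ we have $\mu'=O(\epsilon)$. The inverse healing length is $M=(8\pi gy)^{1/2}=O(\epsilon^{1/2})$.

Integrating out the hard modes leaves a local three-dimensional action for the static field $\chi$ [13,14,16]. Its potential is the sum of the one-particle-irreducible vacuum diagrams in a constant background $\rho=|\chi|^2$. Their integrands are expanded in the normal and anomalous insertions

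$$
\nu=\mu'-2g\rho,\qquad B=g\rho ,
$$

both of order $\epsilon$. After this expansion the purely static integrals are scaleless and vanish, so the full Matsubara sums can be used. We write the potential as

$$
V=-\zeta_{5/2}-g\zeta_{3/2}^2-\zeta_{3/2}\mu'-\mu'\rho+\tfrac g2\rho^2+U(\nu,B).\tag{S1}
$$

The $L$-loop part of $U$ is $g^{L-1}$ times a power series in $\nu$ and $B$. Through order $\epsilon^3$ we need it to degree $4-L$. The three-loop linear terms and the four-loop constant will enter only $A_0$ and $A_1$.

## II. The hard potential

### A. One loop

The one-loop term is $\int_q\ln[2\sinh(E/2)]$, with $E^2=(e-\nu)^2-B^2$. Let $N_B$ be the Bose function. Dropping scaleless integrals, this term equals

$$
\int_q\ln(1-e^{\nu-e})-\frac{B^2}{2}\int_q\frac{N_B(e-\nu)}{e-\nu}+O(B^4).
$$

The first integral has the expansion $-\sum_j\zeta_{5/2-j}\nu^j/j!$. Its terms $j=0,1$ are already included in Eq. (S1). For the second we use $\int_qN_B/e=2\zeta_{1/2}$ and $\int_q(-\partial_e)(N_B/e)=-2\zeta_{-1/2}$. Hence

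$$
U^{(1)}=-\zeta_{1/2}\big(\tfrac12\nu^2+B^2\big)-\zeta_{-1/2}\big(\tfrac16\nu^3-\nu B^2\big)+O(\epsilon^4).\tag{S2}
$$

### B. Two loops

Put $\psi=\sqrt\rho+\eta$. The vertices are $g\sqrt\rho\,(\eta^*\eta\eta+\text{c.c.})$ and $\frac g2:\!|\eta|^4\!:$. To the order needed, the normal propagator is $G(P)=1/(-i\omega+e-\nu)$. The anomalous propagator is $-BH(P)$, with $H=1/(\omega^2+e^2)$.

The figure-eight diagram equals $g\,\delta n^2+\frac g2\tilde m^2$, where $\delta n=\zeta_{1/2}\nu$ and $\tilde m=-2\zeta_{1/2}B$.

The sunset diagram has two contractions with three normal lines and four contractions with one anomalous line. It equals $-g^2\rho\,[2I(\nu)-4BJ]$, where

$$
I(\nu)=\int_XG(X)^2G(-X),\qquad J=\int_XH(X)G(X)G(-X)\Big|_{\nu=0},
$$

and $X=(\mathbf X,\tau)$ with $0<\tau<1$. Therefore

$$
U^{(2)}=-gSB+g\big[\zeta_{1/2}^2(\nu^2+2B^2)-2I'(0)\,\nu B+4JB^2\big]+O(\epsilon^4).\tag{S3}
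$$

The constant $S$ is the renormalized value of $2I(0)$. We fix it in Sec. III B.

The multiplicities can be checked against the classical $O(\mathcal N)$ model. Give every bubble the same value $\Pi_0$ and every sunset with one insertion the same value $\Sigma_0$. At $\mu'=0$ the diagrams above then multiply $g$ by $1-5g\Pi_0+g^2(9\Pi_0^2+32\Sigma_0)$. For $\mathcal N=2$ and quartic coupling $3g$, these are the standard weights $(\mathcal N+8)/6$, $(\mathcal N^2+6\mathcal N+20)/36$ and $(5\mathcal N+22)/9$.

### C. Evaluation of $I'(0)$ and $J$

Let $h_s(\mathbf X)=s^{-d/2}e^{-\pi\mathbf X^2/s}$ be the heat kernel in $d$ dimensions. Then

$$
G=\sum_{j+\tau>0}e^{\nu(j+\tau)}h_{j+\tau},\qquad H=\frac12\sum_{j\in\mathbb Z}\int_{|j+\tau|}^\infty ds\,h_s,
$$

and

$$
\int d^dX\,h_{s_1}h_{s_2}h_{s_3}=(s_1s_2+s_2s_3+s_3s_1)^{-d/2}.
$$

Call $\sigma$ the length of the backward line. The two forward lines have lengths $r-\sigma$ and $t-\sigma$, with integers $r,t\ge1$. In $J$ the two signs of $j+\tau$ contribute equally, and the $s$ integral starts at $r-\sigma$. This gives

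$$
\begin{aligned}
I'(0)&=\sum_{r,t\ge1}\int_0^{\min(r,t)}d\sigma\,\frac{r+t-\sigma}{(rt-\sigma^2)^{d/2}},\\
J&=\frac{1}{d-2}\sum_{r,t\ge1}\Big(\frac1r+\frac1t\Big)\int_0^{\min(r,t)}d\sigma\,(rt-\sigma^2)^{1-d/2}.
\end{aligned}\tag{S4}
$$

In the second line we symmetrized in $r$ and $t$.

To continue these sums to $d=3$, we group the terms by $N=\max(r,t)$. Both summands are homogeneous of degree $2-d$. By the generalized Euler–Maclaurin formula [19], the $N$th group has a leading term proportional to $N^{3-d}$. It also has a term proportional to $\zeta(-\gamma)N^{2-d-\gamma}$ for each power $\gamma$ in the expansion of the summand at $r/N\to0$ or $r/N\to1$.

At $r/N\to0$ these powers are $1-d/2+j$, with $j=0,1,\dots$. At $r/N\to1$ the same powers occur, together with the nonnegative integers. The term $\gamma=0$ cancels the diagonal term $r=t$ for every $d$, because $\zeta(0)=-1/2$.

Thus no term tends to $1/N$ as $d\to3$, and there is no pole. The continuation amounts to setting $d=3$ and replacing each $\sum_NN^{-s}$ by $\zeta_s$. Equivalently, one takes the constant term of the sum weighted by $e^{-\alpha N}$ as $\alpha\to0$. One may also take the constant term of the partial sum up to $N_0$, expanded in powers of $N_0+\frac12$.

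At $d=3$ the summand of $I'(0)$ is $t^{-1}\sqrt{r/(t-r)}+(rt)^{-1/2}$ for $r<t$. On the diagonal its continued value is $1/r$. The $N$th group is therefore

$$
\sum_{r<N}\frac1{\sqrt{r(N-r)}}+\Big[\frac1N+2\sum_{r<N}\frac1{\sqrt{rN}}\Big].
$$

The first part has the generating function $\mathrm{Li}_{1/2}(e^{-\alpha})^2$, whose constant term is $\zeta_{1/2}^2$. The bracket has the partial sums

$$
\Big(\sum_{r\le N_0}r^{-1/2}\Big)^2=\big[2(N_0+\tfrac12)^{1/2}+\zeta_{1/2}+O(N_0^{-3/2})\big]^2,
$$

with the same constant term. Hence

$$
I'(0)=2\zeta_{1/2}^2 .\tag{S5}
$$

For $J$ the $N$th group is

$$
J_N=\frac\pi N+2\sum_{r<N}\Big(\frac1r+\frac1N\Big)\arcsin\sqrt{\frac rN},\tag{S6}
$$

and its expansion is

$$
J_N=\Big(2\pi\ln2+\frac\pi2\Big)+\frac{2\zeta_{1/2}}{N^{1/2}}-\frac{5\zeta_{-1/2}}{3N^{3/2}}-\frac{\pi}{12N^2}-\frac{131\,\zeta_{-3/2}}{60N^{5/2}}+O(N^{-7/2}).
$$

Summing the five displayed terms with zeta functions gives $1.85142$. The remainders for $N=1,\dots,4$ are $-0.00399$, $-0.00061$, $-0.00019$ and $-0.00008$. Those for $N\ge5$ add up to $-0.00011$. Thus

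$$
J=1.8464 .\tag{S7}
$$

### D. The three-loop constant

We use the second-order result for the normal gas [9]. With $\alpha=-\mu'>0$ and $\delta n=\mathrm{Li}_{3/2}(e^{-\alpha})-\zeta_{3/2}$, it reads

$$
\Omega=-g\zeta_{3/2}^2-\mathrm{Li}_{5/2}(e^{-\alpha})+g\,\delta n^2-2g^2\big[\mathrm{Li}_{1/2}(e^{-\alpha})\,\delta n^2+F(\alpha)\big]+O(g^3),\tag{S8}
$$

$$
F(\alpha)=\sum_{r,s,t\ge1}\frac{e^{-\alpha(r+s+t)}}{\sqrt{rst}\,(r+s)(r+t)} .
$$

The sum converges at $\alpha=0$. The three-loop constant in $U$ is therefore $-2g^2W$, where

$$
W=F(0)=\sum_{r\ge1}\frac{\theta(r)^2}{\sqrt r},\qquad \theta(r)=\sum_{s\ge1}\frac1{\sqrt s\,(r+s)}\sim\frac{\pi}{\sqrt r}+\sum_{j\ge0}\frac{(-1)^j\zeta_{1/2-j}}{r^{j+1}} .\tag{S9}
$$

Keeping the first three terms of $\theta$ gives $14.48220$. The corrections from $r=1,\dots,4$ are $-0.10910$, $-0.00775$, $-0.00160$ and $-0.00052$. Those from $r\ge5$ add up to $-0.00049$. Thus $W=14.363$.

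### E. Summary of the potential

Collecting terms, we have

$$
V=-\zeta_{5/2}-g\zeta_{3/2}^2-\zeta_{3/2}\mu'-2g^2W-\tfrac12\zeta_{1/2}\mu'^2-\mu_3\rho+\tfrac12g_3\rho^2+\delta V+O(\epsilon^4).\tag{S10}
$$

With $z=\zeta_{1/2}g$, the parameters are

$$
g_3=g(1-6z),\qquad \mu_3=Z\mu'+g^2S,\qquad Z=1-2z .
$$

These values of $g_3$ and $Z$ agree with Eqs. (3.14) and (3.24) of Ref. [14]. The terms of order $\epsilon^3$ are

$$
\delta V=-\zeta_{-1/2}\big(\tfrac16\nu^3-\nu B^2\big)+g\big[\zeta_{1/2}^2(\nu^2-4\nu B+2B^2)+4JB^2\big]+g^2(a_1\nu+a_2B)+g^3a_0 ,\tag{S11}
$$

where the numbers $a_i$ are not needed.

## III. The classical field

### A. Known results

The soft modes have the Lagrangian $|\nabla\chi|^2/4\pi-\mu_3|\chi|^2+\frac12g_3|\chi|^4$. With $\chi=\sqrt{2\pi}(\phi_1+i\phi_2)$, this is the two-component model

$$
\tfrac12(\nabla\phi)^2+\tfrac12r_0\phi^2+u_0(\phi^2)^2
$$

of Ref. [17]. Its coupling is $u_0=2\pi^2g_3$, and its renormalized mass parameter is $r_0'=-4\pi\mu_3$. We write $u=24u_0$.

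For $R=-2r_0'>0$, Eq. (32) of Ref. [17] gives the grand potential through three loops:

$$
\Omega_3=-\frac{R^2}{64u_0}-\frac{R^{3/2}}{12\pi}-\frac{u_0R}{16\pi^2}\Big[6+2\ln3-4\ln\frac R{u^2}\Big]+\frac{u_0^2R^{1/2}}{384\pi^3}\Big[C+384\ln\frac R{u^2}\Big].\tag{S12}
$$

For two components the constant is

$$
\begin{aligned}
C={}&464-1296c_1-48c_2+55\pi^2+36\,\mathrm{Li}_2(\tfrac13)+324\,\mathrm{Li}_2(-\tfrac13)+96\,\mathrm{Li}_2(-\tfrac12)-192\,\mathrm{Li}_2(-2)\\
&+18\ln^23+48(\ln2-6\ln3)\ln2-1200\ln3+2512\ln2=1326.11 .
\end{aligned}
$$

Here $c_1=0.0217376$ and $c_2=0.973771$ are the integrals in Eqs. (19) and (20) of that paper.

For $r_0'>0$, its Eq. (30) gives the three-loop term

$$
-\frac{u_0^2\sqrt{r_0'}}{\pi^3}\Big[\ln\frac{16r_0'}{9u^2}-1\Big].\tag{S13}
$$

We also use the fact that Goldstone singularities cancel in $\Omega_3$ through four loops [17,18].

### B. Calibration of the mass parameter

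The effective action is the same in both phases. We can therefore fix $S$ from the term of order $g^2\sqrt\alpha$ in Eq. (S8).

Since $r+s+t=(r+s)+(r+t)-r$,

$$
-F'(\alpha)=2\,\mathrm{Li}_{1/2}(e^{-\alpha})\sum_{r,t}\frac{e^{-\alpha(r+t)}}{\sqrt{rt}\,(r+t)}-\sum_{r,s,t}\frac{\sqrt r\,e^{-\alpha(r+s+t)}}{\sqrt{st}\,(r+s)(r+t)} .
$$

The double sum equals $\int_0^{e^{-\alpha}}\mathrm{Li}_{1/2}(\xi)^2\,d\xi/\xi=4\pi K-\pi\ln\alpha+o(1)$, where

$$
K=\frac1{4\pi}\int_0^1\frac{d\xi}{\xi}\Big[\mathrm{Li}_{1/2}(\xi)^2-\frac{\pi\xi}{1-\xi}\Big]=-0.630568
$$

is the constant $K_1$ of Ref. [14].

The triple sum, multiplied by $\sqrt\alpha$, is a Riemann sum. After the $s$ and $t$ integrations, its limit is

$$
2\pi^2\int_0^\infty e^{\xi^2}\mathrm{erfc}^2\xi\,d\xi=2\pi^{3/2}\ln2 .
$$

The last step uses $\mathrm{erfc}^2\xi=\frac4\pi\int_1^\infty e^{-\xi^2(1+t^2)}dt/(1+t^2)$.

Integrating $F'$ gives

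$$
F=W-4\pi^{3/2}\sqrt\alpha\,(4K+2-\ln2\alpha)+o(\sqrt\alpha).
$$

Together with $\delta n\simeq-2\sqrt{\pi\alpha}$, this shows that Eq. (S8) contains

$$
8\pi^{3/2}g^2\sqrt\alpha\,(4K+1-\ln2\alpha).
$$

In the classical theory the same order arises from Eq. (S13) and from the one-loop term $-\frac43\sqrt\pi(\alpha-g^2S)^{3/2}$. Their sum is

$$
8\pi^{3/2}g^2\sqrt\alpha\,\Big[1-\ln\frac{64\pi\alpha}{9u^2}\Big]+2\sqrt\pi\,g^2S\sqrt\alpha .
$$

The two expressions have the same $\ln\alpha$ term, as they must. Equating the constants gives

$$
S=4\pi\Big[4K+\ln\frac{32\pi}{9u^2}\Big].\tag{S14}
$$

As a check, the subtraction in Eqs. (6) and (7) of Ref. [17] is the $\overline{\rm MS}$ scheme at the scale $\bar M=3ue^{-1/2}$. Equation (S14) then reads $S=-8\pi(\ln\bar M+C_1)$, with

$$
C_1=\tfrac12-2K-\tfrac12\ln32\pi=-0.54410 .
$$

This is the constant found in Ref. [13].

The classical theory is superrenormalizable. Changing $\bar M$ shifts $\mu_3$ by a multiple of $g_3^2$ and $\Omega_3$ by a multiple of $g_3^3$, and has no other effect. At $\bar M=1$ the hard coefficients contain no $\ln g$. We may therefore write $\mu_3=\tilde\mu+g_3^2S$ with $\tilde\mu=Z\mu'$. This changes only the coefficient $a_2$ in Eq. (S11), by a pure number.

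Substituting into Eq. (S12), the dependence on $\ln u$ cancels:

$$
\Omega_3=-\frac{\tilde\mu^2}{2g_3}-\frac43\sqrt{2\pi}\,\tilde\mu^{3/2}+4\pi g_3\tilde\mu(\tilde\ell-1)+\pi\sqrt{2\pi}\,g_3^2\tilde\mu^{1/2}(8\tilde\ell+c+4)+O(g_3^3).\tag{S15}
$$

Here $\tilde\ell=\ln(\tilde\mu/2)+k_0$, and

$$
k_0=\tfrac32\ln3-\ln2-\tfrac12-4K=2.9770,\qquad c=\frac{C}{48}+4\ln3=32.022 .
$$

Equations (S10) and (S15) give Eq. (7).

### C. Fixed density and the four-loop logarithm

Let $f_3(\bar\rho)=\tilde\mu\bar\rho+\Omega_3$ be the Legendre transform. Write $\Omega_3=-\tilde\mu^2/2g_3+\omega(\tilde\mu)$. Expanding around the tree-level value $\tilde\mu=\Lambda_3\equiv g_3\bar\rho$ gives

$$
f_3=\tfrac12g_3\bar\rho^2+\omega+\tfrac12g_3\,\omega'^2+\tfrac12g_3^2\,\omega'^2\omega''+\dots,
$$

with $\omega$ and its derivatives evaluated at $\Lambda_3$.

The one-loop part of $\omega$ has $\omega'=-2\sqrt{2\pi\Lambda_3}$ and $\omega''=-\sqrt{2\pi/\Lambda_3}$. The two-loop part has $\omega'=4\pi g_3\tilde\ell$. The two-loop term of $f_3$ is then $4\pi g_3\Lambda_3[(\tilde\ell-1)+1]$. The three-loop term is

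$$
\pi\sqrt{2\pi}\,g_3^2\Lambda_3^{1/2}\big[(8\tilde\ell+c+4)-8\tilde\ell-4\big].
$$

The logarithm cancels at three loops. This is required, because a change of $\bar M$ can alter $f_3$ only by multiples of $g_3^2\bar\rho$ and $g_3^3$.

By dimensional analysis and infrared finiteness, the four-loop term is $g_3^3$ times a function of $\Lambda_3/\bar M^2$. Its density dependence is therefore fixed by the four-loop vacuum divergence.

The only three-vertex vacuum diagram without tadpoles is the ring of three bubbles. The massless bubble is $\Pi(q)=(4\pi)^2/8q=2\pi^2/q$. The particle–hole ring contributes $\frac16(2g_3\Pi)^3$, and the particle–particle ring contributes $\frac13(g_3\Pi)^3$. Their sum is

$$
\frac53g_3^3\int_q\Pi^3=\frac{20\pi^4}{3}g_3^3\ln\frac{\bar M}{M}+\text{const}\cdot g_3^3 .
$$

With $\bar M=1$ and $M^2\propto\Lambda_3$, we obtain $f_3=\frac12g_3\bar\rho^2+\delta f_3$, where

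$$
\begin{aligned}
\delta f_3={}&-\frac43\sqrt{2\pi}\,\Lambda_3^{3/2}+4\pi g_3^2\bar\rho\Big(\ln\frac{\Lambda_3}2+k_0\Big)+\pi\sqrt{2\pi}\,c\,g_3^2\Lambda_3^{1/2}\\
&-\frac{10\pi^4}{3}g_3^3\ln\frac{\Lambda_3}2+\text{const}\cdot g_3^3+O(\epsilon^{7/2}).
\end{aligned}\tag{S16}
$$

## IV. The free energy

The free energy $\varphi$ is the stationary value of $\mu x+\Omega$ with respect to $\mu$. We first omit $\delta V$. Equation (S10) then gives

$$
\varphi=-\zeta_{5/2}+g(x^2-y^2)-2g^2W+\operatorname*{stat}_{\mu',\bar\rho}\Big[\mu'(y-Z\bar\rho)-\tfrac12\zeta_{1/2}\mu'^2+f_3(\bar\rho)\Big].
$$

Eliminating $\mu'$ turns the bracket into $f_3(\bar\rho)+(y-Z\bar\rho)^2/2\zeta_{1/2}$.

Without $\delta f_3$, its stationary point and stationary value are

$$
\bar\rho_*=\frac{Zy}{Z^2+\zeta_{1/2}g_3}=y\,[1+z+O(z^2)],
$$

$$
\frac{g_3y^2}{2(Z^2+\zeta_{1/2}g_3)}=\frac{gy^2}{2}\big[1-3z-7z^2+O(z^3)\big].
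$$

To first order, $\delta f_3$ adds $\delta f_3(\bar\rho_*)$. With $\Lambda=gy$, the combinations that enter are

$$
g_3\bar\rho_*=\Lambda\,[1-5z+O(z^2)],\qquad g_3^2\bar\rho_*=g^2y\,[1-11z+O(z^2)].
$$

To second order it adds $-\frac12\zeta_{1/2}(\delta f_3')^2=-4\pi\zeta_{1/2}g^3y+O(\epsilon^{7/2})$, which contributes only to $A_1$.

The term $\delta V$ is already of order $\epsilon^3$. We can evaluate it at the leading-order values $\rho=y$ and $\mu'=\Lambda$, that is, at $B=-\nu=\Lambda$. This gives

$$
-\tfrac56\zeta_{-1/2}\Lambda^3+(7\zeta_{1/2}^2+4J)\,g\Lambda^2,
$$

plus $g^3$ times a polynomial of degree one in $y$.

Adding all contributions,

$$
\begin{aligned}
\varphi={}&-\zeta_{5/2}+g(x^2-y^2)-2g^2W+\frac{gy^2}{2}(1-3z-7z^2)-\frac43\sqrt{2\pi}\,\Lambda^{3/2}\Big(1-\frac{15}{2}z\Big)\\
&+4\pi g^2y(1-11z)\Big(\ln\frac\Lambda2+k_0\Big)+\pi\sqrt{2\pi}\,c\,g^2\Lambda^{1/2}-\frac{10\pi^4}{3}g^3\ln\frac\Lambda2\\
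&-\frac56\zeta_{-1/2}\Lambda^3+(7\zeta_{1/2}^2+4J)\,g\Lambda^2+g^3\times(\text{degree one in }y)+O(\epsilon^{7/2}).
\end{aligned}\tag{S17}
$$

Setting $g=2\epsilon$ and $\Lambda=2\epsilon y$ yields Eqs. (1) and (2), with

$$
b=28\zeta_{1/2}^2+32J=118.80 .
$$

The Popov terms (2) are the mean-field energy plus the one-loop hard and soft contributions at $B=-\nu=\Lambda$. Equations (4)–(6) follow by differentiation.

## V. Error budget

Table S1 lists what the calculation omits. Each soft loop costs a factor $g/M=O(\epsilon^{1/2})$.

Gradient terms induced by hard loops start at order $g^2$, because the one-loop tadpole does not depend on momentum. They vanish for a uniform field, and their soft average is of order $g^2M^3$.

The effective-range vertex has a coefficient of order $\epsilon^3$ and two gradients, so it also vanishes for a uniform field. Closing one pair of its legs into a hard loop gives a term linear in $\rho$. Closing both pairs gives a constant. At order $\epsilon^3$ it therefore affects only $A_1$ and $A_0$.

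**Table S1.** Omitted contributions to $\varphi$, with orders given up to logarithms.

| Source | Order |
|---|---|
| Hard three-loop linear terms, hard and soft four-loop constants | $\epsilon^3$, only in $A_0$, $A_1$ |
| Effective range | $\epsilon^3$, only in $A_0$, $A_1$ |
| Five soft loops | $\epsilon^{7/2}$ |
| Correction of relative order $\epsilon$ to the three-loop soft term | $\epsilon^{7/2}$ |
| Soft fluctuations of $\delta V$ | $\epsilon^{7/2}$ |
| Induced gradient terms | $\epsilon^{7/2}$ |
| Higher hard terms and three-body interactions | $\epsilon^4$ |
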